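\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title[Optimal incidence bounds]{Optimal incidence bounds in dimension 3\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the largest number of incidences of $m$ lines and $n$ points in 3-space over an arbitrary field, when at most $s$ lines lie in a plane and $s\geq \sqrt m$. For $s=c\sqrt m$ we also find the leading constants. As $n$ grows from $m^{1/2}$ to $m^{5/3}$, the maximum is asymptotic in turn to $nm^{1/2}$, $mn^{1/3}$, $2^{1/3}mn^{1/3}$, $nm^{1/4}$ and $mn^{2/5}$.
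\end{abstract}

\maketitle

Consider $m$ lines and $n$ points in 3-space, with not too many of the lines in a plane. Over the real numbers, Guth and Katz \cite{GK15} found the optimal bound for the number of incidences. In positive characteristic there can be many more incidences, and Koll\'ar \cite{Kol15} proved a bound that holds over every field. Our aim is to find the best possible bound of this kind.

\begin{defn}
Let $\cL$ be a set of lines and $\cP$ a set of points in $\PP^3$ over a field $K$. We write $r(p)$ for the number of lines through $p$ and $I(\cL,\cP):=\sum_{p\in\cP}r(p)$. For $s\geq 1$, let $I(m,n,s)$ be the maximum of $I(\cL,\cP)$ over all fields and all configurations of at most $m$ lines and at most $n$ points in which no plane contains more than $s$ lines. The contribution of planes will be measured by
\[
\Pi=\Pi(m,n,s):=\min\bigl\{(mns)^{1/2},\ ns^{1/2}\bigr\}.
\]
The notations $A\asymp B$, $A\sim B$ and $A\prec B$ mean, respectively, that $A/B$ lies between two positive constants, tends to $1$, and tends to $0$.
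\end{defn}

For $s=c\sqrt m$, the estimates of \cite[Thms.~2 and 4]{Kol15} are
\begin{align}
I(\cL,\cP)&\leq (3.66+0.91c^2)mn^{1/3}+6.76n &&\text{over $\mathbb C$},\label{kolC}\\
I(\cL,\cP)&\leq 2.45mn^{2/5}+2.45n^{6/5}+0.91c^2mn^{1/3}+6.74n &&\text{over any $K$}.\label{kolK}
\end{align}
The second has the right order of magnitude for $n=m^{5/4}$. The following gives the right order for all $m$ and $n$.

\begin{thm}\label{order}
If $\sqrt m\leq s\leq m$ then, with absolute implied constants,
\[
I(m,n,s)\asymp m+n+\min\{nm^{1/2},mn^{1/3}\}+\min\{nm^{1/4},mn^{2/5}\}+\Pi(m,n,s).
\]
The upper bound holds for every $s$. The lower bound is attained in each positive characteristic, with a constant that depends on the characteristic.
\end{thm}

Thus for $s=c\sqrt m$ the maximum is $\asymp m+n$ unless $n$ is between $m^{1/2}$ and $m^{5/3}$. In that range we obtain an asymptotic formula.

\begin{thm}\label{asymp}
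Fix $c\geq 1$ and let $m,n\to\infty$. Then
\[
I(m,n,c\sqrt m)\sim
\begin{cases}
nm^{1/2} & \text{if }\ m^{1/2}\prec n\leq m^{3/4},\\
mn^{1/3} & \text{if }\ m^{3/4}\leq n\prec m,\\
2^{1/3}mn^{1/3} & \text{if }\ m\leq n\prec m^{9/8},\\
nm^{1/4} & \text{if }\ m^{9/8}\prec n\leq m^{5/4},\\
mn^{2/5} & \text{if }\ m^{5/4}\leq n\prec m^{5/3}.
\end{cases}
\]
\end{thm}

The extremal examples come from $\FF_q^3$ in the first two ranges, from the tangent lines of a quadric in the third, and from the Hermitian surface in the last two. The upper bound in the first range is elementary. The others follow from the next two theorems. In both, $\cL$ is a set of $m$ lines and $\cP$ a set of $n$ points in $\PP^3$ over an arbitrary field, and no plane contains more than $s$ of the lines.

\begin{thm}\label{explicit}
For every integer $a\geq 1$,
\begin{align}
I(\cL,\cP)&\leq \bigl(1+\tfrac1a\bigr)nm^{1/4}+1.82a^2mn^{1/3}+\Pi+(a+8)n,\label{quarter}\\
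I(\cL,\cP)&\leq \bigl(1+\tfrac1{2a}\bigr)mn^{2/5}+3.64mn^{1/3}+\Pi+(a+11)n.\label{fifth}
\end{align}
\end{thm}

\begin{thm}\label{third}
For every $\epsilon>0$ there is a constant $C=C(\epsilon)$ such that
\begin{align}
I(\cL,\cP)&\leq (1+\epsilon)mn^{1/3}+C\bigl(n^{4/3}+\Pi+m\bigr),\label{one}\\
I(\cL,\cP)&\leq (2^{1/3}+\epsilon)mn^{1/3}+C\bigl(nm^{1/4}+\Pi+m\bigr).\label{two}
\end{align}
\end{thm}

We also get the optimal coefficient in the positive characteristic form of Bourgain's problem; \cite[Cor.~5]{Kol15} has the coefficient $\frac1{20}$.

\begin{cor}\label{bourgain}
Assume that each of $m$ lines in $\PP^3$ contains at least $\sqrt m$ points of an $n$-element set, and that no plane contains more than $c\sqrt m$ of the lines. Then $n\geq\bigl(1-O_c(m^{-1/12})\bigr)m^{5/4}$. The leading coefficient $1$ is optimal.
\end{cor}

\begin{say}[Comparison with previous results]
Take $s=\sqrt m$ and $n=m^t$. Theorem \ref{order} lowers the exponent given by \eqref{kolK} and by the elementary bounds \eqref{elem} for every $t\in(\frac34,2)$ other than $\frac54$. For $n=m$ the exponent of $m$ drops from $\frac75$ to $\frac43$, and for $n=m^{3/2}$ from $\frac74$ to $\frac85$. Moreover, the complex estimate \eqref{kolC} holds over every field, up to a constant, for $t\leq\frac98$, and it fails in every positive characteristic for $\frac98<t<\frac53$.

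More is true when the characteristic is $0$ or large. Lewko \cite{Lew26} and, over prime fields, Miao and Xie \cite{MX26} proved the planar Szemer\'edi--Trotter theorem with an extra term $mn/\chr K$. Pham, Shen, Tran and Xue \cite{PSTX26} proved the bound $O\bigl(n^{1/2}(m^{3/2}+ms)^{1/2}+m+n\bigr)$ in 3-space, in characteristic $0$ and in odd characteristic with $6m<(\chr K)^2$. We do not improve on these results in their ranges. Ellenberg and Hablicsek \cite{EH16} allow any characteristic, but they limit the number of lines on certain surfaces, called flexy, which include the Hermitian surface. To our knowledge, \eqref{kolK} was the best estimate that restricts only planes and is uniform in the field.

Some questions remain. Theorem \ref{asymp} does not give the constant when $n\asymp m^{9/8}$, or when $n\asymp m$ and $n<m$. We also make no claim of optimality when $s$ is much smaller than $\sqrt m$.
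\end{say}

\begin{say}[Planar contributions]\label{planar}
Two lines share at most one point, so $\sum r(p)(r(p)-1)\leq m^2$. The Cauchy--Schwarz inequality, and the same argument with points and lines exchanged, give
\begin{equation}\label{elem}
I(\cL,\cP)\leq mn^{1/2}+n\quad\text{and}\quad I(\cL,\cP)\leq nm^{1/2}+m.
\end{equation}
Now let $(\cL_i,\cP_i)$ be configurations of $m_i\leq s$ lines and $n_i$ points, where $\sum m_i\leq m'$ and $\sum n_i\leq n'$. Then $\sum m_in_i^{1/2}\leq s^{1/2}\sum(m_in_i)^{1/2}\leq(m'n's)^{1/2}$ and $\sum n_im_i^{1/2}\leq n's^{1/2}$. Hence
\begin{equation}\label{planes}
\textstyle\sum_i I(\cL_i,\cP_i)\leq \Pi(m',n',s)+m'+n'.
\end{equation}
\end{say}

\begin{say}[Outline of the proofs]
As in \cite{GK10,Kol15}, we put the points on a surface $S$ of degree $O(n^{1/3})$. The difficulty is at the smooth points of $S$, since Monge's theorem on ruled surfaces is not available.

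(1) The lines of $S$ through a smooth point belong to a plane pencil. On the Klein quadric, lines become points and pencils become lines. This quadric has dimension 4, and a joints argument on it produces the term $nm^{1/4}$ (Proposition \ref{pencils}).

(2) The pencils that escape this argument lie, along each line, on a curve of small degree. They also lie on the graph of the Gauss map, which has large degree. Two such curves have few common points.

(3) For the term $mn^{2/5}$ we use a substitute for the flat point equation that works in every characteristic (Proposition \ref{flat}).

(4) The constant $2^{1/3}$ comes from a count of vanishing conditions, which is largest when the lines through each point lie on a quadric cone (Proposition \ref{core}).

The tools are stated in Section \ref{sec.tools} and applied in Sections \ref{sec.explicit}--\ref{sec.third}. The examples are in Section \ref{sec.examples}. The three propositions are proved in Sections \ref{sec.vanishing}--\ref{sec.flat}.
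\end{say}

\section{Lines on surfaces}\label{sec.tools}

A plane that contains two $K$-lines is defined over $K$. So for the upper bounds we may assume that $K$ is algebraically closed. We choose the plane at infinity so that it misses $\cP$. Throughout, $a$ is a positive integer.

Having multiplicity $\geq a$ at a point of $\Af^3$ imposes $\binom{a+2}3\leq\frac16(a+1)^3$ linear conditions on a polynomial. Counting coefficients, some nonzero polynomial of degree $\leq(6n)^{1/3}$ vanishes on $\cP$, and some nonzero polynomial of degree $\leq(a+1)n^{1/3}$ has multiplicity $\geq a$ at all points of $\cP$.

We use the following consequence of the genus formula, which holds over any field.

\begin{prop}[{\cite[Prop.~14]{Kol15}}]\label{genus}
Let $S,T\subset\PP^3$ be surfaces of degrees $d,e$ with no common component. For any set of lines contained in $S\cap T$,
\[
\textstyle\sum\bigl(r(p)-1\bigr)^{3/2}\leq\frac1{\sqrt2}de(d+e)
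\quad\text{and}\quad
\sum^{(sm)} r(p)\bigl(r(p)-1\bigr)\leq de(d+e).
\]
The first sum is over all points on the lines, the second over those where $S$ is smooth.
\end{prop}

\begin{say}[Singular lines]\label{singlines}
Let $S=(f=0)$ be a reduced surface of degree $d$. A general linear combination of the partial derivatives of $f$ vanishes on $\sing S$ but on no component of $S$. So the lines in $\sing S$ satisfy $\sum(r(p)-1)^{3/2}\leq\sqrt2d^3$. By H\"older's inequality, they have at most $n+2^{1/3}d^2n^{1/3}$ incidences with $\cP$; compare \cite[Par.~28]{Kol15}.

We call the other lines on $S$ \emph{ordinary}. An ordinary line lies on a unique irreducible component of $S$.
\end{say}

\begin{say}[The Gauss map along a line]\label{gauss}
For a line $\ell$, let $\ell^*\cong\PP^1$ be the set of planes containing it. Suppose that $\ell=(x_2=x_3=0)$ is an ordinary line of $S$. Then
\[
f\equiv Ax_2+Bx_3\mod (x_2,x_3)^2,
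\]
where $A,B\in K[x_0,x_1]$ are forms of degree $d-1$, not both zero. The map $p\mapsto T_pS$ extends to a morphism $\gamma_\ell:\ell\to\ell^*$ given by $(A:B)$. Its degree is $g_\ell=d-1-\deg\gcd(A,B)$. If $S$ has multiplicity $\mu_p$ at $p\in\ell$, then $A$ and $B$ vanish at $p$ to order $\geq\mu_p-1$. Thus
\begin{equation}\label{budget}
g_\ell+\textstyle\sum_{p\in\ell}(\mu_p-1)\leq d-1.
\end{equation}

Suppose next that $\gamma_\ell$ is nonconstant and that $r$ lines of $S$ pass through a smooth point $p\in\ell$. We may assume that $T_pS=(x_3=0)$, so $B(p)\neq0$ and $A\neq 0$. The restriction of $f$ to $T_pS$ is divisible by the equations of the $r$ lines, one of which is $x_2$. Hence $A$ vanishes at $p$ to order $\geq r-1$, and
\begin{equation}\label{ramified}
g_\ell\geq r-1.
\end{equation}
\end{say}

\begin{defn}
A \emph{flag} is a pair $(p,\pi)$, where $\pi$ is a plane and $p\in\pi$ is a point. It is \emph{incident} with a line $\ell$ if $p\in\ell\subset\pi$. The flags incident with $\ell$ form the surface $\Sigma_\ell:=\ell\times\ell^*$. We view it as a smooth quadric in an auxiliary $\PP^3$, using the Segre embedding.

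A finite set $Z\subset\Sigma_\ell$ is \emph{$a$-thin} if there is a form of some degree $h\geq1$ on this $\PP^3$ that does not vanish on $\Sigma_\ell$ and has multiplicity $\geq h/a$ at every point of $Z$. The empty set is thin. A nonzero form of degree $h$ cannot have multiplicity $h$ at four independent points, so a 1-thin set lies in a plane section of $\Sigma_\ell$.
\end{defn}

The next result is the source of the exponent $\frac14$. It is proved in Paragraph \ref{pf.pencils}.

\begin{prop}\label{pencils}
Let $\cL$ be a set of at most $m$ lines and $\cF$ a finite set of flags. Then there are $a$-thin subsets $Z_\ell\subset\cF\cap\Sigma_\ell$, for $\ell\in\cL$, such that
\[
\textstyle\sum_{\ell\in\cL}\bigl|(\cF\cap\Sigma_\ell)\setminus Z_\ell\bigr|\leq\bigl(1+\frac1a\bigr)|\cF|\,m^{1/4}.
\]
\end{prop}

\begin{lem}\label{graph}
Let $\Gamma\subset\Sigma_\ell$ be the graph of a morphism $\ell\to\ell^*$ of degree $g>a$. Then every $a$-thin set $Z\subset\Gamma$ has at most $a^2(g+1)$ points.
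\end{lem}

\begin{proof}
The curve $\Gamma$ is smooth, has degree $g+1$, and $\Gamma^2=2g$. The form in the definition of thinness cuts out a divisor $e\Gamma+R$ on $\Sigma_\ell$, where $R$ is effective and does not contain $\Gamma$. Intersecting with $\ell\times\{\pi\}$ gives $eg\leq h$, so $(a+1)e\leq h$. At each point of $Z$, the multiplicity of $R$ is at least $h/a-e>0$. Therefore
\[
|Z|\,(h/a-e)\leq R\cdot\Gamma=h(g+1)-2eg\leq(g+1)(h-e).
\]
Finally, $(a+1)e\leq h$ implies that $h-e\leq a^2(h/a-e)$.
\end{proof}

The last tool is proved in Section \ref{sec.flat}.

\begin{prop}\label{flat}
Let $S\subset\Af^3$ be an irreducible surface of degree $d\geq2$. There is a polynomial of degree $\leq d^2-d$ that does not vanish on $S$ but vanishes at every smooth point of $S$ that lies on at least $3$ lines of $S$.
\end{prop}

\section{Counting incidences: the terms $nm^{1/4}$ and $mn^{2/5}$}\label{sec.explicit}

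\begin{say}[Setting up]\label{setup}
To prove Theorem \ref{explicit}, let $S\supset\cP$ be a reduced surface of degree $d\leq(6n)^{1/3}<1.82n^{1/3}$. A line not contained in $S$ passes through at most $d$ points of $\cP$. By Paragraph \ref{singlines}, the lines in $\sing S$ contribute at most $5.2n$. By \eqref{budget}, an ordinary line $\ell$ passes through at most $d-1-g_\ell$ singular points of $S$. It remains to count the incidences between ordinary lines and smooth points.
\end{say}

\begin{say}[Proof of \eqref{quarter}]
The smooth points that lie on at most $a+1$ ordinary lines of $\cL$ contribute at most $(a+1)n$. Let $\cF$ be the set of flags $(p,T_pS)$, where $p$ runs through the other smooth points in $\cP$.

\emph{Lines with constant Gauss map.} For each plane $\pi$, consider the ordinary lines with $\gamma_\ell\equiv\pi$ and the smooth points with $T_pS=\pi$. These configurations are disjoint for different $\pi$, and each has at most $s$ lines. By \eqref{planes} they contribute at most $\Pi+n$, plus 1 for each line. Including its singular points, such a line is charged at most $d$.

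\emph{The other ordinary lines.} The incidences of $\ell$ that are still to be counted correspond to the elements of $\cF\cap\Sigma_\ell$, and these lie on the graph of $\gamma_\ell$. Apply Proposition \ref{pencils}. The flags outside the sets $Z_\ell$ contribute at most $(1+\frac1a)nm^{1/4}$. If $Z_\ell\neq\emptyset$ then $g_\ell\geq a+1$ by \eqref{ramified}, so $|Z_\ell|\leq a^2(g_\ell+1)$ by Lemma \ref{graph}. Including its singular points, $\ell$ is charged at most
\[
d-1-g_\ell+a^2(g_\ell+1)\leq a^2d.
\]

Adding up, $I(\cL,\cP)\leq a^2dm+(1+\frac1a)nm^{1/4}+\Pi+(a+7.2)n$. \qed
\end{say}

For \eqref{fifth} we treat one component of $S$ at a time. The division into two cases according to the degree follows \cite[Pars.~36--37]{Kol15}.

\begin{lem}\label{component}
Let $S$ be an irreducible surface of degree $d\geq2$. The number of incidences between $m$ lines on $S$ and $n$ smooth points of $S$ is at most
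\[
m\bigl((1+\tfrac1{2a})n^{2/5}+d\bigr)+\bigl(a+\tfrac32\bigr)n+\tfrac32(nd^3)^{1/2}.
\]
\end{lem}

\begin{proof}
In both cases below we find a surface $T\not\supset S$ of degree $e$. Let $r'(p)$ count the given lines through $p$ that lie on $T$. By Proposition \ref{genus}, $\sum r'(p)(r'(p)-1)\leq de(d+e)$, where we sum over the given points.

Assume first that $d^5\leq n$. By Proposition \ref{flat}, the points on at least 3 lines lie on a surface $T\not\supset S$ of degree $e=d^2-d$. Each of the other points contributes at most 2. A line not on $T$ meets $T$ in at most $n^{2/5}$ points. For the lines on $T$ use $r'\leq1+\frac12r'(r'-1)$ and $de(d+e)\leq d^5\leq n$. The total is at most $mn^{2/5}+\frac52n$.

Assume next that $d^5>n$. Set $y=(a+\frac12)\sqrt{n/d}$ and $e=d+\lfloor y\rfloor$. The forms of degree $e$, modulo the equation of $S$, form a space of dimension
\[
\textstyle\sum_{i=0}^{d-1}\binom{e-i+2}2\geq d\binom{e-d+3}2>\frac12dy^2\geq n\binom{a+1}2.
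\]
Vanishing to order $a$ at a smooth point of $S$ imposes $\binom{a+1}2$ conditions. So there is a surface $T\not\supset S$ of degree $e$ whose equation, restricted to $S$, vanishes to order $\geq a$ at all the given points. A line of $S$ not on $T$ contains at most $e/a\leq d+(1+\frac1{2a})n^{2/5}$ of the points. By Cauchy--Schwarz, the lines on $T$ contribute at most
\[
n+\sqrt{nde(d+e)}\leq n+\sqrt{nd}\,\bigl(e+\tfrac d2\bigr)\leq\bigl(a+\tfrac32\bigr)n+\tfrac32(nd^3)^{1/2}.\qedhere
\]
\end{proof}

\begin{say}[Proof of \eqref{fifth}]
Return to Paragraph \ref{setup}. Let $S_i$ be the components of $S$, of degrees $d_i$. Let $m_i$ count the ordinary lines of $\cL$ on $S_i$, and let $n_i$ count the points of $\cP\cap S_i$ where $S$ is smooth. Then $\sum m_i\leq m$ and $\sum n_i\leq n$. Use \eqref{planes} for the planes among the $S_i$ and Lemma \ref{component} for the other components. Including singular points, each line is charged at most $(1+\frac1{2a})n^{2/5}+2d$. Also
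\[
\textstyle\sum_i(n_id_i^3)^{1/2}\leq(nd^3)^{1/2}\leq\sqrt6\,n.
\]
The remaining terms thus add up to at most $\Pi+\bigl(5.2+a+\frac32+\frac32\sqrt6\bigr)n\leq\Pi+(a+11)n$. This completes the proof of Theorem \ref{explicit}. \qed
\end{say}

\section{Counting incidences: the term $mn^{1/3}$}\label{sec.third}

We prove the two parts of Theorem \ref{third}, taking $a$ large in terms of $\epsilon$. Note that $\Pi(m,bn,s)\leq b\,\Pi(m,n,s)$ for $b\geq1$.

\begin{say}[Proof of \eqref{one}]
Take a nonzero polynomial of degree $\leq(a+1)n^{1/3}$ with multiplicity $\geq a$ at all points of $\cP$. Let $S$ be its reduced zero set, of degree $d\leq(a+1)n^{1/3}$. A line not on $S$ contains at most $(1+\frac1a)n^{1/3}$ of the points. The lines in $\sing S$ contribute $O(a^2n)$. By \eqref{budget}, an ordinary line contains at most $d/(a+1)\leq n^{1/3}$ points with $\mu_p\geq a+2$.

It remains to count the incidences $p\in\ell$ where $\mu_p\leq a+1$ and $\ell$ is ordinary. Let $S_i$ be the component containing $\ell$. There are three possibilities.
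\begin{enumerate}
\item $S_i$ is a plane. The point $p$ lies on at most $a+1$ components, so \eqref{planes} bounds these incidences by $(a+1)(\Pi+n)+m$.
\item $S_i$ is a cone with vertex $p$, but not a plane. The vertex is unique, so there are at most $m$ such incidences.
\item $S_i$ is not a cone with vertex $p$. Then $\ell$ lies in the intersection of $S_i$ with its tangent cone at $p$. This is a curve of degree $\leq(a+1)\deg S_i$. Summing over $i$ and $p$, we get at most $(a+1)dn\leq(a+1)^2n^{4/3}$ incidences.
\end{enumerate}
Hence $I(\cL,\cP)\leq(1+\frac1a)mn^{1/3}+O_a(n^{4/3}+\Pi+m)$. \qed
\end{say}

For \eqref{two} we delete incidences until the following result applies. It is proved in Paragraph \ref{pf.core}. Set $M:=12a^3+1$.

\begin{prop}\label{core}
Let $\cL$ be a nonempty finite set of lines and $\cP$ a set of at most $n$ points. For $p\in\cP$, let $\cL_p\subset\cL$ be a set of lines through $p$. Assume that every $p\in\cP$ is of one of two kinds:
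\begin{enumerate}
\item \emph{spread}: for every plane through $p$, at least $M$ lines of $\cL_p$ are not in it;
\item \emph{planar}: $\cL_p$ consists of more than $2a$ lines, all in a plane $\pi_p$.
\end{enumerate}
Assume also that for each $\ell\in\cL$ there is an isomorphism $\sigma_\ell:\ell\to\ell^*$ such that $\sigma_\ell(p)=\pi_p$ whenever $p$ is planar and $\ell\in\cL_p$.

Then some line belongs to fewer than $(1+\frac1a)(2n)^{1/3}$ of the sets $\cL_p$.
\end{prop}

\begin{say}[Proof of \eqref{two}]
Here $r(p)$ always refers to the original configuration.

\emph{Step 1.} Remove the points with $r(p)<2a^2$, losing at most $2a^2n$ incidences. At each remaining point $p$, call a flag $(p,\pi)$ \emph{rich} if it is incident with more than $r(p)/a$ lines of $\cL$. Two flags at $p$ share at most one line. If there were $2a$ rich flags at $p$, we would get $r(p)>2r(p)-\binom{2a}2>r(p)$. So the set $\cF$ of rich flags has at most $2an$ elements.

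\emph{Step 2.} Proposition \ref{pencils}, with parameter 1, gives 1-thin sets $Z_\ell$. Delete the incidence $(p,\ell)$ whenever some rich flag $(p,\pi)$ lies in $\Sigma_\ell\setminus Z_\ell$. This loses at most $4anm^{1/4}$ incidences.

Each $Z_\ell$ lies in a plane section of $\Sigma_\ell$. This section is either the graph of an isomorphism $\sigma_\ell:\ell\to\ell^*$, or a union $(\{p_\ell\}\times\ell^*)\cup(\ell\times\{\pi_\ell\})$. In the second case choose $\sigma_\ell$ arbitrarily, and delete $(p_\ell,\ell)$ and all $(p,\ell)$ such that $(p,\pi_\ell)$ is rich. Grouping the lines according to $\pi_\ell$ and using \eqref{planes}, we see that this loses at most $2a(\Pi+n)+2m$ incidences. We have achieved the following.
\begin{itemize}
\item[($*$)] If $(p,\ell)$ survives, $(p,\pi)$ is rich and $\ell\subset\pi$, then $\pi=\sigma_\ell(p)$.
\end{itemize}

\emph{Step 3.} Let $\cL_p$ denote the current set of lines whose incidence with $p$ survives. Perform the following operations as long as possible.
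\begin{itemize}
\item Remove a line that is in fewer than $(1+\frac1a)(2n)^{1/3}$ of the $\cL_p$.
\item Remove a point with $|\cL_p|\leq r(p)/a$.
\item If $\cL_p$ is not coplanar, but a plane through $p$ contains all but fewer than $M$ of its lines, remove from $\cL_p$ the lines outside that plane.
\end{itemize}
The last operation is used at most once for each point. So this step loses at most $(1+\frac1a)m(2n)^{1/3}+\frac1aI(\cL,\cP)+Mn$ incidences.

At the end, each remaining point has $|\cL_p|>r(p)/a\geq2a$, and it is either spread or planar. If it is planar then $(p,\pi_p)$ is rich, so ($*$) applies. If any line were left, Proposition \ref{core} would allow the first operation once more. Thus all incidences have been deleted, and
\[
\bigl(1-\tfrac1a\bigr)I(\cL,\cP)\leq\bigl(1+\tfrac1a\bigr)2^{1/3}mn^{1/3}+O_a\bigl(nm^{1/4}+\Pi+m\bigr).
\]
This completes the proof of Theorem \ref{third}. \qed
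\end{say}

\section{Extremal configurations}\label{sec.examples}

All three examples are classical objects of finite geometry.

\begin{exmp}[Spreads]\label{spreads}
For a $2\times2$ matrix $U$, let $\ell_U\subset\Af^3$ be the line $(x,y)^T=U(z,1)^T$. If $U-U'$ is invertible then $\ell_U$ and $\ell_{U'}$ are skew. Embed $\FF_{q^2}$ in the ring of $2\times2$ matrices over $\FF_q$. Each of its $q^2$ cosets gives $q^2$ pairwise skew lines that cover $\FF_q^3$. Taking $j\leq q^2$ cosets, we get $jq^2$ lines, with $j$ through each point of $\FF_q^3$ and at most $j\leq\sqrt{jq^2}$ in a plane. Compare \cite[Ex.~41]{Kol15}.
\end{exmp}

\begin{exmp}[Tangent lines of a quadric]\label{tangent}
Let $q$ be odd and let $\cP\subset\FF_q^3$ consist of the $\frac12q^2(q+1)$ points where $z-xy$ is a square, possibly $0$. For $u,v\in\FF_q$ and a nonzero square $\beta$, take the line
\[
t\mapsto\bigl(u+t,\ v-\beta t,\ uv+(v-\beta u)t\bigr).
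\]
On it $z-xy=\beta t^2$. So it contains $q$ points of $\cP$ and touches the quadric $z=xy$ at $t=0$ only. We get $\frac12q^2(q-1)$ distinct lines. A plane $\pi$ meets the quadric in at most $2q$ points of $\FF_q^3$. Each of these is the point of contact of at most one line in $\pi$, unless $\pi$ is the tangent plane there, which happens at most once. Thus $\pi$ contains at most $3q$ of the lines. Squares are used in a similar way to construct small Kakeya sets \cite{MT04,SS08}.
\end{exmp}

\begin{exmp}[The Hermitian surface]\label{hermitian}
Over $\FF_{q^2}$, the smooth surface $\sum_{i=0}^3x_i^{q+1}=0$ has $(q^2+1)(q^3+1)$ points and $(q+1)(q^3+1)$ lines. Each line has $q^2+1$ points and each point is on $q+1$ lines; see \cite{BC66} or \cite[Ex.~35]{Kol15}. Since the degree is $q+1$, no plane contains more than $q+1$ of the lines.
\end{exmp}

\begin{say}[Proof of Theorems \ref{order} and \ref{asymp}; upper bounds]
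For Theorem \ref{order}, use \eqref{elem} if $n\leq m^{3/4}$. Otherwise use the better of \eqref{quarter} and \eqref{fifth} with $a=1$.

In Theorem \ref{asymp} we have $\Pi\leq\sqrt c\,\min\{m^{3/4}n^{1/2},nm^{1/4}\}$. In the five ranges use, in order, \eqref{elem}, \eqref{one}, \eqref{two}, \eqref{quarter} and \eqref{fifth}. For fixed $a$ or $\epsilon$, all the other terms are $\prec$ the leading one. Then let $a\to\infty$ or $\epsilon\to0$.
\end{say}

\begin{say}[Proof of Theorems \ref{order} and \ref{asymp}; lower bounds]
For Theorem \ref{order}, let $q$ range over the powers of a fixed prime, for instance 2. For Theorem \ref{asymp}, let $q$ range over the primes; recall that the ratio of consecutive primes tends to 1. In each case below, take the largest $q$ that satisfies the stated inequality.
\begin{enumerate}
\item If $n\leq m^{3/4}$, take $q^4\leq m$. Example \ref{spreads}, with $j=q^2$ and $\min\{n,q^3\}$ of the points, has $q^2\min\{n,q^3\}$ incidences.
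\item If $m^{3/4}\leq n\leq m^{3/2}$, take $q^3\leq n$. Example \ref{spreads}, with $j=\min\{q^2,\lfloor m/q^2\rfloor\}$, has $jq^3$ incidences.
\item If $m\leq n\prec m^{9/8}$, take $\frac12q^2(q+1)\leq n$. In Example \ref{tangent} keep $\min\{m,\frac12q^2(q-1)\}$ lines. This gives $\sim mq\sim2^{1/3}mn^{1/3}$ incidences, and $3q\prec\sqrt m$.
\item If $n\leq m^{5/4}$, take $(q+1)^4\leq m$. Example \ref{hermitian}, with $\min\{n,q^5\}$ of the points, has $(q+1)\min\{n,q^5\}$ incidences.
\item If $m^{5/4}\leq n\leq m^{5/3}$, take $(q+1)^5\leq n$. Example \ref{hermitian}, with $\min\{m,q^4\}$ of the lines, has $(q^2+1)\min\{m,q^4\}$ incidences.
\end{enumerate}
In every case a plane contains at most $\sqrt m$ lines. This proves Theorem \ref{asymp}.

Cases (1), (2), (4) and (5) also give the third and fourth terms in Theorem \ref{order}. Outside the listed ranges, or when no $q$ is available, these terms are $O(m+n)$. The terms $m$ and $n$ come from general lines through a point and from points on a line.

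For $\Pi$, we may assume that $s$ is an integer. Set $N=\lfloor m/s\rfloor$ and $n'=\lfloor n/N\rfloor$. If $n'=0$ then $\Pi\leq m$. Otherwise take the least $q$ with $q^2\geq\max\{s,n'\}$. A random choice of $s$ lines and $n'$ points in $\PP^2(\FF_q)$ has on average at least $sn'/(q+1)\asymp\min\{n's^{1/2},sn'^{1/2}\}$ incidences. Place $N$ copies of such a configuration in general position in $\PP^3(\bar\FF_q)$, so that lines from different copies are skew. This gives $\asymp\Pi$ incidences or more. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{bourgain}]
We may assume that $n\leq m^{5/4}$. With $a=\lceil m^{1/8}\rceil$, the estimate \eqref{fifth} gives $m^{3/2}\leq mn^{2/5}+O_c(m^{17/12})$, and the bound follows. To see that it is optimal, keep $q^4$ of the lines in Example \ref{hermitian}. \qed
\end{say}

\section{Vanishing along lines}\label{sec.vanishing}

We use the method of multiplicities \cite{SS08,DKSS13}. The idea of adapting the conditions at a point to the lines through it, in order to get a sharp constant, comes from \cite{BC21,YZ23}. The removal procedure in Paragraph \ref{pf.pencils} is the one used for joints in \cite{KSS10,Qui10}. The Klein quadric was applied to incidences in positive characteristic in \cite{Rud18}.

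\begin{say}[Local conditions]\label{local}
For a line $\lambda\subset\Af^N$ and $F\in K[u_1,\dots,u_N]$, let $\ord_\lambda F$ be the order of vanishing of $F$ along $\lambda$. If $\lambda$ is the $u_1$-axis, this is the least degree in $u_2,\dots,u_N$ of a monomial of $F$. It is additive on products. If $\lambda$ passes through the origin, each homogeneous component of $F$ has order $\geq\ord_\lambda F$. For a form, the order is the multiplicity at the point $[\lambda]\in\PP^{N-1}$.

Let $Z$ be a finite set of lines through the origin. Let $J_a(Z)$ be the graded vector space spanned by the forms $H$ such that
\[
\ord_\lambda H\geq\deg H-a+1\quad\text{for all }\lambda\in Z.
\]
Fix a graded complement $W$ of $J_a(Z)$ in the polynomial ring. We say that $F$ is \emph{adapted} to $Z$ if $F\in W$. This amounts to $\dim J_a(Z)$ linear conditions on $F$. The same definition is used at any other point, after a translation.

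\smallskip
\emph{Claim.} If $F$ is adapted to $Z$ and $\ord_\lambda F\geq\nu$ for all $\lambda\in Z$, then $F$ has multiplicity $\geq\nu+a$ at the origin.
\smallskip

Indeed, a homogeneous component of $F$ of degree $<\nu+a$ lies in $J_a(Z)\cap W=0$.
\end{say}

\begin{say}[The Klein quadric]\label{klein}
Given finitely many lines and flags, choose general affine coordinates. Then the points of the flags are affine, and each line is of the form $\ell_U$ as in Example \ref{spreads}. Here $U=(u_{ij})$ lies in the space $\Af^4$ of $2\times2$ matrices. Set $Q:=\det U$.

Let $(p,\pi)$ be a flag incident with $\ell_U$. Let $z_0$ be the last coordinate of $p$, and write the equation of $\pi$ as $\alpha x+\beta y=(\text{a function of }z)$. The matrices of the lines incident with $(p,\pi)$ form the line
\[
\bigl\{U+t\,(-\beta,\alpha)^T(1,-z_0):t\in K\bigr\}\subset\Af^4.
\]
So a flag gives a line in $\Af^4$ whose direction has rank 1. At $U$, this identifies $\Sigma_{\ell_U}$, in its Segre embedding, with the quadric of directions $(Q=0)\subset\PP^3$.

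Let $V_D\subset K[u_{ij}]$ be the space of polynomials of degree $\leq D$ in the five functions $u_{ij}$ and $Q$. It is isomorphic to the space of degree $D$ forms on the Klein quadric in $\PP^5$, so
\[
\dim V_D=\tbinom{D+5}5-\tbinom{D+3}5=\tfrac1{12}(D+1)(D+2)^2(D+3).
\]
The space $V_D$ is preserved by translations, and by left and right multiplication of $U$ by invertible matrices. Its elements have degree $\leq D$ in $u_{11}$.
\end{say}

\begin{lem}\label{notthin}
Let $Z$ be a finite set of lines through the origin in the cone $Q=0$. If $Z$ is not $a$-thin, then $J_a(Z)\subset V_{a-1}$. In particular $\dim J_a(Z)\leq\frac1{12}(a+1)^4$.
\end{lem}

\begin{proof}
Write a nonzero form in $J_a(Z)$ as $Q^jG$, where $Q\nmid G$ and $\deg G=h$. Since $\ord_\lambda Q=1$, we have $\ord_\lambda G\geq\rho:=h+j-a+1$ for all $\lambda\in Z$. If $\rho\geq1$ then $1\leq h\leq\rho+a-1\leq a\rho$, so $G$ shows that $Z$ is $a$-thin. Hence $h+j\leq a-1$, and $Q^jG\in V_{a-1}$.
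\end{proof}

\begin{say}[Proof of Proposition \ref{pencils}]\label{pf.pencils}
It is enough to prove the following.

\smallskip
\emph{Claim.} Let $\emptyset\neq\cL'\subset\cL$ and $\cF'\subset\cF$. If none of the sets $\cF'\cap\Sigma_\ell$, $\ell\in\cL'$, is $a$-thin, then some flag of $\cF'$ is incident with at most $(1+\frac1a)m^{1/4}$ lines of $\cL'$.
\smallskip

Indeed, start with $\cL'=\cL$ and $\cF'=\cF$. If some $\cF'\cap\Sigma_\ell$ is $a$-thin, call it $Z_\ell$ and remove $\ell$. Otherwise remove a flag given by the Claim. Continue until no lines are left. The elements of $(\cF\cap\Sigma_\ell)\setminus Z_\ell$ are flags that were removed before $\ell$, and the bound follows.

Suppose that the Claim fails. Then $\cF'\neq\emptyset$, and each of its flags is incident with at least $r$ lines of $\cL'$, for some integer $r>(1+\frac1a)m^{1/4}$. View $\cL'$ as a set of points and $\cF'$ as a set of lines in $\Af^4$. Set $D=ra-1$. Then
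\[
\dim V_D>\tfrac1{12}(ra)^4>\tfrac1{12}(a+1)^4m.
\]
By Lemma \ref{notthin}, some nonzero $F\in V_D$ is adapted, at every point of $\cL'$, to the lines of $\cF'$ through that point. Let $\nu$ be the least order of $F$ along a line of $\cF'$, attained on $\lambda$. By Paragraph \ref{local}, $F$ has multiplicity $\geq\nu+a$ at all points of $\cL'$.

Using the symmetries of $V_D$, we may assume that $\lambda$ is the $u_{11}$-axis. Some monomial of degree $\nu$ in the other three variables has a nonzero coefficient in $K[u_{11}]$. This coefficient has degree $\leq D$, and it vanishes to order $\geq a$ at $r$ points. Since $ra>D$, this is a contradiction. \qed
\end{say}

We return to $\Af^3$. The next count accounts for the factor 2 in Proposition \ref{core}.

\begin{lem}\label{spread}
Let $Z\subset\PP^2$ be a finite set such that every line misses at least $M=12a^3+1$ of its points. Viewing $Z$ as a set of lines through $0\in\Af^3$, we have $\dim J_a(Z)\leq\frac13(a+1)^3$.
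\end{lem}

\begin{proof}
The forms of degree $<a$ contribute $\binom{a+2}3$. Let $H\in J_a(Z)$ be a nonzero form of degree $t=a-1+j$, where $j\geq1$. It has multiplicity $\geq j$ at the points of $Z$. Since every line misses at least two points of $Z$, there are four points of $Z$ with no three collinear. Intersecting $H=0$ with a general conic through them gives $2t\geq4j$. Thus $j\leq a-1$ and $t<2a$.

Call an irreducible curve of degree $\leq2a$ \emph{heavy} if it contains more than $6a^2$ points of $Z$. It has at most $2a^2$ singular points, so it is smooth at more than $4a^2$ points of $Z$. By B\'ezout's theorem, the $j$th power of its equation divides $H$.

Suppose that some union of heavy curves has degree $\geq2$. Then the degree $t$ part of $J_a(Z)$ has dimension at most $\binom{t-2j+2}2=\binom{a+1-j}2$. Summing over $j$,
\[
\dim J_a(Z)\leq\tbinom{a+2}3+\tbinom{a+1}3\leq\tfrac13(a+1)^3.
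\]
Otherwise there is at most one heavy curve, and it is a line. At least $M$ points of $Z$ then lie on components of $H=0$ that are not heavy. These components contain at most $2a\cdot6a^2<M$ points of $Z$. So no such $H$ exists, and $\dim J_a(Z)=\binom{a+2}3$.
\end{proof}

\begin{say}[Proof of Proposition \ref{core}]\label{pf.core}
Suppose that every line belongs to at least $k$ of the $\cL_p$, where $k\geq(1+\frac1a)(2n)^{1/3}$ is an integer. Set $D=ka-1$. Then
\[
\tbinom{D+3}3>\tfrac16(ka)^3\geq\tfrac13(a+1)^3n.
\]
By Lemma \ref{spread}, there is a nonzero polynomial $F$ of degree $\leq D$ that is adapted to $\cL_p$ at every spread point and has multiplicity $\geq a$ at every planar point.

Let $\nu$ be the least order of $F$ along a line of $\cL$, attained on $\ell$. Choose affine coordinates in which $\ell$ is the $z$-axis. After a linear change of $x$ and $y$, we may assume that $\sigma_\ell(0,0,z_0)$ is the plane $y=z_0x$. Write the part of $F$ of degree $\nu$ in $x,y$ as $x^\nu\Phi(z,y/x)$. Then $\Phi(z,\theta)$ is nonzero, of degree $\leq D-\nu$ in $z$ and $\leq\nu$ in $\theta$. Write
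\[
\Phi=(\theta-z)^e\,\Psi,\qquad\text{where }\Psi(z,z)\not\equiv0.
\]
The polynomial $\Psi(z,z)$ has degree $\leq D<ka$. To get a contradiction, we show that it vanishes to order $\geq a$ at $z_0$ whenever $p=(0,0,z_0)$ satisfies $\ell\in\cL_p$. Set $\zeta=z-z_0$ and $\tau=\theta-z_0$, so that $\theta-z=\tau-\zeta$.

\emph{Spread points.} By Paragraph \ref{local}, $F$ has multiplicity $\geq\nu+a$ at $p$. So $\zeta^a$ divides $\Phi$, hence also $\Psi$.

\emph{Planar points.} The plane $\pi_p$ is given by $\eta:=y-z_0x=0$. Suppose that $\zeta^i\tau^j$ occurs in $\Phi$. Then $\zeta^i\eta^jx^{\nu-j}$ occurs in $F$. We claim that
\begin{equation}\label{newton}
i+\nu\geq a\quad\text{and}\quad i\geq2a(\nu-j).
\end{equation}
The first holds since $F$ has multiplicity $\geq a$ at $p$. For the second, write the homogeneous component of $F$ of degree $\nu+i$ in $\zeta,\eta,x$ as $\eta^bG$, where $\eta\nmid G$. Then $b\leq j$. The restriction of $G$ to $\pi_p$ is a nonzero binary form of degree $\nu+i-b$. It vanishes to order $\geq\nu-b$ on each of the more than $2a$ lines of $\cL_p$. Thus $i\geq2a(\nu-b)\geq2a(\nu-j)$.

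If $e=0$, then \eqref{newton} shows that every monomial of $\Psi=\Phi$ has $i+j\geq a$. If $e\geq1$, give $\zeta$ weight 1 and $\tau$ weight $2a$. By \eqref{newton}, $\Phi$ has weighted order $\geq2a\nu$, while $\tau-\zeta$ has weighted order 1. So $\Psi$ has weighted order $\geq2a\nu-e$, and its degree in $\tau$ is at most $\nu-e$. Hence every monomial $\zeta^i\tau^j$ of $\Psi$ has $i\geq(2a-1)e\geq a$. In both cases, setting $\tau=\zeta$ gives a multiple of $\zeta^a$. \qed
\end{say}

\section{Flat points in arbitrary characteristic}\label{sec.flat}

In characteristic 0, Proposition \ref{flat} follows from the vanishing of the second fundamental form at a point with three lines \cite{GK10}. In positive characteristic this form can vanish identically \cite{EH16}. We use instead the first form that does not vanish, and show that it is additive. This phenomenon is familiar from the theory of nonreflexive curves \cite{Hef89}; the proof below is direct.

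\begin{say}[Proof of Proposition \ref{flat}]
Let $f$ be the equation of $S$. Expand $f(p+v)=\sum_if_i(p,v)$, where $f_i$ is homogeneous of degree $i$ in $v$ and has degree $\leq d-i$ in $p$. At a smooth point $p$, the tangent space $T_p$ consists of the vectors $\nabla f(p)\times w$ with $w\in K^3$. Let $j\geq2$ be the least index such that $f_j(p,\cdot)|_{T_p}\neq0$ for some smooth point $p$. Since $S$ contains no plane, $j$ exists and $j\leq d$.

\smallskip
\emph{Claim.} At every smooth point $p$, the binary form $f_j(p,\cdot)|_{T_p}$ is either zero or has at most two projective zeros.
\smallskip

This is clear for $j=2$, so let $j\geq3$. Choose coordinates with $p=0$ and $T_p=(z=0)$, and set $u=(x,y)$. In $K[[x,y,z]]$ we have $f=(\text{unit})\cdot(z-\varphi(u))$, where $\varphi$ has order $\geq2$. For $2\leq i<j$, the polynomial $f_i(p',\nabla f(p')\times w)$ vanishes for all $p'\in S$ and all $w$, so it is divisible by $f(p')$. Hence $f_i$ also vanishes at the formal point $(u,\varphi(u))$ on its tangent vectors $(v,\varphi'(u)v)$, where now $v=(v_1,v_2)$. It follows that $f\bigl(u+v,\varphi(u)+\varphi'(u)v\bigr)\in(v_1,v_2)^j$, that is,
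\[
\varphi(u+v)\equiv\varphi(u)+\varphi'(u)v\mod(v_1,v_2)^j.
\]
Setting $u=0$ shows that $\varphi$ has order $\geq j$. Its degree $j$ part $\varphi_j$ is therefore a nonzero multiple of $f_j(p,\cdot)|_{T_p}$. The terms of total degree $j$ in the congruence give
\[
\varphi_j(u+v)=\varphi_j(u)+\varphi_j'(u)v+\varphi_j(v).
\]
Thus $\varphi_j'(u)v$ is symmetric in $u$ and $v$. It has bidegree $(j-1,1)$ and $j\geq3$, so it is zero. Hence $\varphi_j$ is additive. An additive binary form with two independent zeros vanishes identically. This proves the Claim.

The direction of any line of $S$ through $p$ is a zero of $f_j(p,\cdot)|_{T_p}$. So this form vanishes if there are three such lines. By the definition of $j$, there is a $w\in K^3$ such that the polynomial $p\mapsto f_j(p,\nabla f(p)\times w)$ does not vanish on $S$. It vanishes at every smooth point that lies on three lines of $S$, and its degree is at most
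\[
(d-j)+j(d-1)=d+j(d-2)\leq d^2-d.\qed
\]
\end{say}

\begin{thebibliography}{DKSS13}

\bibitem[BC66]{BC66} R.~C. Bose and I.~M. Chakravarti, \emph{Hermitian varieties in a finite projective space $PG(N,q^2)$}, Canad. J. Math. \textbf{18} (1966).

\bibitem[BC21]{BC21} B.~Bukh and T.-W. Chao, \emph{Sharp density bounds on the finite field Kakeya problem}, Discrete Anal. (2021).

\bibitem[DKSS13]{DKSS13} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013).

\bibitem[EH16]{EH16} J.~S. Ellenberg and M.~Hablicsek, \emph{An incidence conjecture of Bourgain over fields of positive characteristic}, Forum Math. Sigma \textbf{4} (2016).

\bibitem[GK10]{GK10} L.~Guth and N.~H. Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. \textbf{225} (2010).

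\bibitem[GK15]{GK15} L.~Guth and N.~H. Katz, \emph{On the Erd\H os distinct distances problem in the plane}, Ann. of Math. \textbf{181} (2015).

\bibitem[Hef89]{Hef89} A.~Hefez, \emph{Nonreflexive curves}, Compositio Math. \textbf{69} (1989).

\bibitem[KSS10]{KSS10} H.~Kaplan, M.~Sharir and E.~Shustin, \emph{On lines and joints}, Discrete Comput. Geom. \textbf{44} (2010).

\bibitem[Kol15]{Kol15} J.~Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3}, Adv. Math. \textbf{271} (2015); arXiv:1405.2243.

\bibitem[Lew26]{Lew26} M.~Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem[MX26]{MX26} C.~Miao and R.~Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem[MT04]{MT04} G.~Mockenhaupt and T.~Tao, \emph{Restriction and Kakeya phenomena for finite fields}, Duke Math. J. \textbf{121} (2004).

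\bibitem[PSTX26]{PSTX26} T.~Pham, C.-Y. Shen, D.~T. Tran and B.~Xue, \emph{Quadratic distances in even dimensions over prime fields} (also titled \emph{Distance conjectures via incidence theorems}), arXiv:2610.01795.

\bibitem[Qui10]{Qui10} R.~Quilodr\'an, \emph{The joints problem in $\mathbb R^n$}, SIAM J. Discrete Math. \textbf{23} (2010).

\bibitem[Rud18]{Rud18} M.~Rudnev, \emph{On the number of incidences between points and planes in three dimensions}, Combinatorica \textbf{38} (2018).

\bibitem[SS08]{SS08} S.~Saraf and M.~Sudan, \emph{An improved lower bound on the size of Kakeya sets over finite fields}, Anal. PDE \textbf{1} (2008).

\bibitem[YZ23]{YZ23} H.-H.~H. Yu and Y.~Zhao, \emph{Joints tightened}, Amer. J. Math. \textbf{145} (2023).

\end{thebibliography}

\end{document}
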